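\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{The Guessing Wiretapper and General Sources:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanawal \& Sundaresan bounded the exponents of a wiretapper's guessing moments in the Shannon cipher system for an arbitrary source on a finite alphabet. A short and self-contained proof of their theorem is given. At each block length, the associated compression problem is solved to within an additive constant by one explicit tilted distribution. This yields an exact formula for the limiting exponents, from which the upper bound and both lower bounds are read off. No minimax theorem and no coding theorem for general sources is used.
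\end{abstract}

\begin{IEEEkeywords}
cipher systems, general sources, guessing, information spectrum, key rate, length function, tilted distribution
\end{IEEEkeywords}

\section{INTRODUCTION}
\label{sec:intro}

Shannon's cipher system \cite{Shannon} protects a message $X^n$, a string of $n$ letters from a finite alphabet $\X$, with a key $U^k$ of $k$ fair bits. The key is independent of the message and is known only to the two legitimate parties. The cryptogram $W=f_n(X^n,U^k)$ is public, and so is the encryption function $f_n$. The only requirement on $f_n$ is that the cryptogram and the key together determine the message. A wiretapper who knows the law of $X^n$ submits candidate messages one at a time until he is told that he has the right one. The system is judged by the $\rho$th moment of his number of guesses, when the key rate is $R$ nats per letter.

Merhav \& Arikan \cite{MA} introduced this criterion. For an iid source with marginal $P_1$, they found that under the best cipher the moment grows with exponent
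\begin{equation}
\label{eqn:iid}
\max_{q}\left\{\rho\min\{H(q),R\}-D(q\parallel P_1)\right\},
\end{equation}
where $q$ ranges over the probability mass functions (PMFs) on $\X$. Sundaresan \cite{Sun} reduced the problem to a version of Campbell's compression problem \cite{Campbell} in which the cost saturates, and solved it for unifilar sources. Hanawal \& Sundaresan \cite[Th.~11]{HS} then gave upper and lower bounds that hold for every source. Their upper bound rests on two minimax interchanges. Their lower bound passes through a four-step optimization and two exponents of fixed-rate source coding, which are in turn handled with results of Iriyama \cite{Iri}, Iriyama \& Ihara \cite{II}, and Han \& Verd\'u \cite{HV}. We know of no shorter proof in the literature. The elementary framework of Ashok Kumar et al.\ \cite{Kumar} concerns the cost without saturation.

In this paper, we prove the theorem of \cite{HS} in full without these intermediate results. The idea is to keep the minimum in (\ref{eqn:iid}) \emph{inside} the expectation that defines entropy. For a message with PMF $P_n$ and any PMF $Q$ on $\X^n$, put
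\begin{equation}
\label{eqn:Phi}
\Phi_n(Q):=\rho\,\E_Q\left[\min\left\{\ln\frac1Q,\,nR\right\}\right]-D(Q\parallel P_n).
\end{equation}
We show that the logarithm of the optimal compression cost is within $\rho\ln4$ of $\max_Q\Phi_n(Q)$. The three bounds of \cite{HS} then come from three estimates of the minimum in (\ref{eqn:Phi}). It is at most any convex combination of its two arguments, it is essentially $nR$ when the information spectrum of $Q$ lies above $R$, and it is essentially $\ln(1/Q)$ when the spectrum lies below $R$.

Two ideas in the argument are borrowed. Minimizing an exponential moment by looking for a strategy that is matched to its own tilted distribution is the method of Merhav \cite[Th.~1 and Example~1]{Merhav}, who derives Campbell's solution in this way. The comparison of an arbitrary code with the lengths $\ln(1/Q)$ is a form of the competitive optimality of Shannon codes, due to Barron \cite{Barron} and Cover \cite{Cover}. What we add is the explicit matched distribution for the saturated cost, the resulting exact formula, and a simpler cipher for the reduction to compression.

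Section \ref{sec:guessing} states the problem and reduces guessing to compression. Section \ref{sec:exponent} proves the main theorem and uses nothing from Section \ref{sec:guessing} except definitions. Section \ref{sec:examples} recovers (\ref{eqn:iid}) and shows that the bounds can be strict. Section \ref{sec:conclusion} has closing remarks, and the cipher is analyzed in the Appendix.

\section{Guessing with a limited key and saturated compression costs}
\label{sec:guessing}

A \emph{source} is any sequence of PMFs on $\X^n$, $n\in\mathbb{N}$, with no consistency required between different $n$. Fix a source $\bX=(P_n:n\in\mathbb{N})$ and numbers $\rho>0$, $R>0$. As in \cite{HS}, the key has $k=\lceil nR/\ln2\rceil$ bits. The number of keys $M=2^k$ thus satisfies
\begin{equation}
\label{eqn:M}
e^{nR}\le M\le 2e^{nR}.
\end{equation}

A guessing strategy assigns to each cryptogram $w$ an ordering of $\X^n$, and $G(x\mid w)$ is the position of the string $x$ in that ordering. The best strategy $G_{f_n}$ against $f_n$ lists the strings by decreasing posterior probability. A \emph{length function} is a map $L:\X^n\to\mathbb{N}$ that obeys Kraft's inequality $\sum_x2^{-L(x)}\le1$. The guessing and compression exponents at block length $n$ are
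\begin{align*}
E_n^g(R,\rho)&:=\sup_{f_n}\frac1n\ln\E\left[G_{f_n}(X^n\mid W)^\rho\right],\\
E_n^s(R,\rho)&:=\min_{L}\frac1n\ln\E\left[\exp\left\{\rho\min\{L(X^n)\ln2,\,nR\}\right\}\right].
\end{align*}
Replacing the subscript $n$ by $u$ or $l$ denotes the limit superior or limit inferior, respectively. We often omit the arguments $(R,\rho)$.

The two problems are known to be equivalent \cite{Sun}, \cite[Th.~5]{HS}. We include a proof so that the result for the cipher system is self-contained. The attack below is a weighted form of Merhav \& Arikan's interleaving of two lists \cite{MA}.

\begin{proposition}
\label{prop:attack}
For every encryption function $f_n$ and length function $L$, some strategy $G$ satisfies
\[
G(X^n\mid W)\le2\min\{2^{L(X^n)},M\}.
\]
\end{proposition}

\begin{IEEEproof}
Given $w$, at most $M$ strings are mapped to $w$ by some key, and the message is one of them. Give every string $x$ the weight $2^{-L(x)}$, add $1/M$ to the weight of each of these candidates, and guess by decreasing weight. The total weight is at most $2$, so a string of weight $v$ is reached within $2/v$ guesses.
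\end{IEEEproof}

\begin{proposition}
\label{prop:cipher}
Let $c_n=2+n\ln|\X|$. For a suitable encryption function $f_n$ and length function $L$,
\[
\E\left[G_{f_n}(X^n\mid W)^\rho\right]\ge\frac{\E\left[\min\{2^{L(X^n)},M\}^\rho\right]}{(1+\rho)(2c_n)^\rho}.
\]
\end{proposition}

\begin{IEEEproof}
See the Appendix. The cipher subtracts the key from the probability rank of the message, as ordinary integers. The number of guesses is then exactly the smaller of the rank and the key.
\end{IEEEproof}

\begin{theorem}[Equivalence]
\label{thm:equiv}
$E_u^g(R,\rho)=E_u^s(R,\rho)$ and $E_l^g(R,\rho)=E_l^s(R,\rho)$.
\end{theorem}

\begin{IEEEproof}
Propositions \ref{prop:attack} and \ref{prop:cipher}, together with (\ref{eqn:M}), give
\[
-\ln\left((1+\rho)(2c_n)^\rho\right)\le nE_n^g-nE_n^s\le\rho\ln4.
\]
Divide by $n$ and let $n\to\infty$.
\end{IEEEproof}

\section{The Exponent of the Saturated Compression Problem}
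\label{sec:exponent}

We first fix notation. Entropy $H$ and divergence $D$ are in nats, $D(Q\parallel P_n)=\infty$ unless $Q\ll P_n$, and $t^+=\max\{t,0\}$. For a source $\bY=(Q_n:n\in\mathbb{N})$, let $Y^n$ have PMF $Q_n$ and put
\[
Z_n:=\frac1n\ln\frac1{Q_n(Y^n)}\ge0.
\]
The quantities that appear in the bounds of \cite{HS} are the spectral entropy rates
\begin{align*}
\overline H(\bY)&:=\inf\{t:\Pr\{Z_n>t\}\to0\},\\
\underline H(\bY)&:=\sup\{t:\Pr\{Z_n<t\}\to0\},
\end{align*}
and, for $\theta\ge0$,
\begin{align*}
D_u(\bY\parallel\bX)&:=\limsup_{n\to\infty}\frac1nD(Q_n\parallel P_n),\\
E_u(\bY,\bX,\theta)&:=\limsup_{n\to\infty}\frac1n\left\{\theta H(Q_n)-D(Q_n\parallel P_n)\right\},\\
E_l(\bY,\bX,\theta)&:=\liminf_{n\to\infty}\frac1n\left\{\theta H(Q_n)-D(Q_n\parallel P_n)\right\}.
\end{align*}
An infimum over the empty set is $+\infty$.

Both bounds will follow from the next proposition, in which $\Phi_n$ is the functional (\ref{eqn:Phi}).

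\begin{proposition}
\label{prop:key}
For each $n$ there is a PMF $Q_n^*$ on $\X^n$ such that, for every PMF $Q$ on $\X^n$,
\begin{equation}
\label{eqn:key}
\Phi_n(Q)-\rho\;\le\;nE_n^s\;\le\;\Phi_n(Q_n^*)+\rho\ln4.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Write $P=P_n$ and $m(t)=\min\{t,nR\}$.

\emph{Left inequality.} Let $L$ be a length function. We may assume $Q\ll P$, since otherwise $\Phi_n(Q)=-\infty$. Changing measure and applying Jensen's inequality,
\[
\ln\E_P\left[e^{\rho m(L\ln2)}\right]\ge\ln\E_Q\left[\frac PQ\,e^{\rho m(L\ln2)}\right]\ge\rho\,\E_Q[m(L\ln2)]-D(Q\parallel P).
\]
For all real $s$ and $t$ we have $m(t)-m(s)\le(t-s)^+\le e^{t-s}$. Kraft's inequality therefore gives
\[
\E_Q[m(-\ln Q)]-\E_Q[m(L\ln2)]\le\E_Q\left[\frac{2^{-L}}{Q}\right]\le1.
\]
Combine the two displays and minimize over $L$.

\emph{Right inequality.} For $\lambda>0$, consider
\begin{equation}
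\label{eqn:tilt}
Q^*(x)=\min\left\{(\lambda P(x))^{\frac1{1+\rho}},\ \lambda P(x)e^{\rho nR}\right\}.
\end{equation}
Its total mass increases continuously from $0$ to $\infty$ with $\lambda$. Choose $\lambda$ so that the mass is $1$, and let $Q_n^*=Q^*$. This PMF has the same support as $P$. Solving (\ref{eqn:tilt}) for $\lambda P$ gives $\lambda P=\max\{(Q^*)^{1+\rho},\,Q^*e^{-\rho nR}\}$. On the support, this reads
\begin{equation}
\label{eqn:matched}
P(x)\,e^{\rho m(-\ln Q^*(x))}=Q^*(x)/\lambda.
\end{equation}
Summing (\ref{eqn:matched}) over $x$, and averaging its logarithm under $Q^*$, we get respectively
\begin{equation}
\label{eqn:value}
\ln\E_P\left[e^{\rho m(-\ln Q^*)}\right]=-\ln\lambda
\qquad\text{and}\qquad
\Phi_n(Q^*)=-\ln\lambda.
\end{equation}
Now take $L(x)=1+\lceil-\log_2Q^*(x)\rceil$ on the support and $L(x)=1+\lceil n\log_2|\X|\rceil$ off it. Each part contributes at most $1/2$ to Kraft's sum, so $L$ is a length function. On the support, $m(L\ln2)\le m(-\ln Q^*)+\ln4$. The right inequality follows from (\ref{eqn:value}).
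\end{IEEEproof}

\begin{remark}
Identity (\ref{eqn:matched}) is the condition for equality in the Jensen step above, for a code with the ideal lengths $-\ln Q^*$. This is how (\ref{eqn:tilt}) is found. Without saturation only the first term of (\ref{eqn:tilt}) remains, and $Q^*\propto P^{1/(1+\rho)}$ is Campbell's distribution. \hfill\IEEEQEDopen
\end{remark}

Divide (\ref{eqn:key}) by $n$ and pass to the limit. This gives the exact formulas
\begin{equation}
\label{eqn:exact}
E_u^s=\max_{\bY}\,\limsup_{n\to\infty}\frac{\Phi_n(Q_n)}n,
\qquad
E_l^s=\max_{\bY}\,\liminf_{n\to\infty}\frac{\Phi_n(Q_n)}n,
\end{equation}
with both maxima attained by $\bX^*=(Q_n^*:n\in\mathbb{N})$. In terms of $Z_n$,
\begin{equation}
\label{eqn:PhiZ}
\frac{\Phi_n(Q_n)}n=\rho\,\E[\min\{Z_n,R\}]-\frac1nD(Q_n\parallel P_n),
\qquad
\E[Z_n]=\frac1nH(Q_n).
\end{equation}
It remains only to estimate $\E[\min\{Z_n,R\}]$.

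\subsection{Bounding $E_u^s$ from Above}

\begin{proposition}
\label{prop:upper}
For $0\le\theta\le\rho$, we have $E_u^s\le(\rho-\theta)R+E_u(\bX^*,\bX,\theta)$.
\end{proposition}

\begin{IEEEproof}
Take $\bY=\bX^*$ in (\ref{eqn:exact}), and use $\rho\min\{Z_n,R\}\le\theta Z_n+(\rho-\theta)R$ in (\ref{eqn:PhiZ}).
\end{IEEEproof}

\subsection{Bounding $E_l^s$ from Below}

\begin{proposition}
\label{prop:lower}
Let $\bY$ be any source.
\begin{enumerate}
\item[(a)] If $\underline H(\bY)>R$, then $E_l^s\ge\rho R-D_u(\bY\parallel\bX)$.
\item[(b)] If $\overline H(\bY)\le R$, then $E_l^s\ge E_l(\bY,\bX,\rho)$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
In case (a), $\Pr\{Z_n<R\}\to0$, and so $\E[\min\{Z_n,R\}]\to R$.

In case (b), $(Z_n-R)^+\to0$ in probability. Since $\E[e^{nZ_n}]$ is the size of the support of $Q_n$, Jensen's inequality gives $\E[e^{Z_n}]\le(\E[e^{nZ_n}])^{1/n}\le|\X|$. The $Z_n$ are thus uniformly integrable, and $\E[(Z_n-R)^+]\to0$. Hence
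\begin{equation}
\label{eqn:below}
\E[\min\{Z_n,R\}]=\E[Z_n]-\E[(Z_n-R)^+]=\frac1nH(Q_n)-o(1).
\end{equation}

In each case, substitute in (\ref{eqn:PhiZ}) and apply (\ref{eqn:exact}).
\end{IEEEproof}

\subsection{The Main Theorem}

\begin{theorem}[Hanawal \& Sundaresan {\cite[Th.~11]{HS}}]
\label{thm:main}
For every source $\bX$ and all $\rho>0$, $R>0$,
\begin{align}
&\max\left\{\rho R-\inf_{\bY:\underline H(\bY)>R}D_u(\bY\parallel\bX),\ \sup_{\bY:\overline H(\bY)\le R}E_l(\bY,\bX,\rho)\right\}\nonumber\\
&\qquad\le E_l^s(R,\rho)\le E_u^s(R,\rho)\le\min_{0\le\theta\le\rho}\left\{(\rho-\theta)R+\max_{\bY}E_u(\bY,\bX,\theta)\right\}.
\label{eqn:main}
\end{align}
\end{theorem}

\begin{IEEEproof}
Optimize over $\bY$ in Proposition \ref{prop:lower} and over $\theta$ in Proposition \ref{prop:upper}.

We check that the extrema on the right are attained. For each $n$, the continuous function $\theta H(Q)-D(Q\parallel P_n)$ has a maximizer on the compact set $\{Q:Q\ll P_n\}$, and these maximizers form a source that attains the maximum over $\bY$. That maximum is finite and Lipschitz in $\theta$, because $0\le H(Q)\le n\ln|\X|$. So the minimum over $\theta$ is attained as well.
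\end{IEEEproof}

By Theorem \ref{thm:equiv}, both (\ref{eqn:exact}) and (\ref{eqn:main}) also hold for the guessing exponents $E_u^g$ and $E_l^g$.

\section{Examples}
\label{sec:examples}

The first example derives the result of \cite{MA} from (\ref{eqn:exact}). The other two show that (\ref{eqn:exact}) says more than (\ref{eqn:main}).

\begin{example}[Memoryless sources]
Let $\bX$ be iid with marginal $P_1$, and write $\phi(q)$ for the expression in braces in (\ref{eqn:iid}). If $\bY$ is iid with marginal $q$, the law of large numbers gives $\Phi_n(Q_n)/n\to\phi(q)$. Conversely, let $Q$ be any PMF on $\X^n$ and let $q$ be the average of its $n$ marginals. Then $H(Q)\le nH(q)$, and therefore
\[
D(Q\parallel P_n)=-H(Q)-n\sum_{a\in\X}q(a)\ln P_1(a)\ge nD(q\parallel P_1).
\]
Also $\E_Q[\min\{-\ln Q,nR\}]\le\min\{H(Q),nR\}$, so $\Phi_n(Q)\le n\phi(q)$. Thus $E_l^s=E_u^s=\max_q\phi(q)$.
\end{example}

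\begin{example}[A strict upper bound]
Let $\X=\{0,1\}$, $\rho=1$ and $R=\frac12\ln2$. With probability $2^{-n/2}$ the source emits a uniformly random string, and otherwise it emits the all-zero string. Give length $1$ to the all-zero string and length $n+1$ to all others. The expected cost is at most $2+2^{-n/2}e^{nR}=3$, so $E_u^s=0$. On the other hand, $E_u(\bX,\bX,\theta)\ge0$, and the uniform source $\bY$ has $E_u(\bY,\bX,\theta)\ge\theta\ln2-R=(2\theta-1)R$. The upper bound in (\ref{eqn:main}) is therefore at least $\min_\theta\max\{(1-\theta)R,\theta R\}=R/2$.
\end{example}

\begin{example}[A strict lower bound]
Let $\X=\{0,1\}$, $\rho=1$ and $R=\frac23\ln2$. Let $P_n$ be uniform on $\X^n$ for odd $n$, and uniform on a set of $2^{n/2}$ strings for even $n$. Taking $\bY=\bX$ in (\ref{eqn:exact}) gives $E_l^s\ge\frac12\ln2$.

If $D_u(\bY\parallel\bX)<\infty$, then $Q_n\ll P_n$ for large $n$. Along even $n$ we then have $\Pr\{Z_n\ge R\}\le2^{n/2}e^{-nR}\to0$, which rules out $\underline H(\bY)>R$. The first term of the lower bound in (\ref{eqn:main}) is thus $-\infty$. If $\overline H(\bY)\le R$, then $H(Q_n)\le nR+o(n)$ by (\ref{eqn:below}). For odd $n$ we have $H(Q_n)-D(Q_n\parallel P_n)=2H(Q_n)-n\ln2$, so the second term is at most $2R-\ln2=\frac13\ln2$.
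\end{example}

\section{Conclusion}
\label{sec:conclusion}

The bounds of Hanawal \& Sundaresan are estimates of a single exact expression, namely Merhav \& Arikan's formula with the entropy replaced by the mean of the truncated self-information. Jensen's and Kraft's inequalities give one half of this expression, and the distribution (\ref{eqn:tilt}) gives the other. The results of \cite{HS} on fixed-rate coding exponents have their own interest, but the theorem does not need them.

Two directions raised in \cite{HS} suggest further questions.
\begin{itemize}
\item Is there an analogue of (\ref{eqn:exact}) when the receiver has side information?
\item Is there an explicit matched distribution like (\ref{eqn:tilt}) when a guess need only be correct to within a given distortion?
\end{itemize}

\appendix[Proof of Proposition \ref{prop:cipher}]

The ciphers of \cite{MA,Sun,HS} apply a one-time pad within fixed groups of messages. We use a sliding window instead. Let $r(x)\in\{1,\dots,|\X|^n\}$ be the rank of $x$ in a list of the strings by decreasing $P_n$-probability. Read the key as an integer $U$, uniform on $\{1,\dots,M\}$, and send
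\[
W=r(X^n)-U.
\]
The receiver recovers the rank as $W+U$.

Given $W=w$, the candidates are the strings whose ranks lie in $\{w+1,\dots,w+M\}$. Each of them is mapped to $w$ by exactly one key, so their posterior probabilities are proportional to $P_n$. It is therefore optimal to try them by increasing rank. The wiretapper then tries exactly the positive ranks among $W+1,\dots,W+U=r(X^n)$, and so
\[
G_{f_n}(X^n\mid W)=\min\{r(X^n),U\}\ge\frac UM\min\{r(X^n),M\}.
\]
The key is independent of the message, and $\E[(U/M)^\rho]\ge\int_0^1t^\rho\,dt=1/(1+\rho)$. Hence
\[
\E\left[G_{f_n}(X^n\mid W)^\rho\right]\ge\frac1{1+\rho}\,\E\left[\min\{r(X^n),M\}^\rho\right].
\]
Finally, convert ranks to lengths as in \cite{Sun}, by setting $L(x)=\lceil\log_2(c_nr(x))\rceil$. This is a length function because $\sum_x1/r(x)\le1+n\ln|\X|\le c_n$. Since $2^{L(x)}\le2c_nr(x)$, we have $\min\{2^{L(x)},M\}\le2c_n\min\{r(x),M\}$, and the proposition follows. \hfill\IEEEQEDclosed

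\end{document}
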